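\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,stmaryrd,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\dl}{d_l}
\newcommand{\dr}{d_r}
\newcommand{\vc}{\circledast}
\newcommand{\cc}{\boxast}
\newcommand{\h}{\mathtt{h}}
\newcommand{\hA}{\h^{A}}
\newcommand{\hBP}{\h^{\mathrm{BP}}}
\newcommand{\hMAP}{\h^{\mathrm{MAP}}}
\newcommand{\ent}{\mathrm{H}}
\newcommand{\bha}{\mathfrak{B}}
\newcommand{\Dinf}{\Delta_{+\infty}}
\newcommand{\da}{\mathsf{a}}
\newcommand{\db}{\mathsf{b}}
\newcommand{\dc}{\mathsf{c}}
\newcommand{\de}{\mathsf{e}}
\newcommand{\du}{\mathsf{u}}
\newcommand{\dv}{\mathsf{v}}
\newcommand{\dx}{\mathsf{x}}
\newcommand{\dy}{\mathsf{y}}
\newcommand{\dz}{\mathsf{z}}
\newcommand{\ip}[2]{\langle #1,\,#2\rangle}
\allowdisplaybreaks

\begin{document}
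\title{Threshold Saturation on General Symmetric Channels via Summation by Parts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider spatially coupled regular LDPC ensembles on binary-input
memoryless output-symmetric channels. Kudekar, Richardson, and Urbanke
proved that their belief propagation threshold and their MAP threshold are
both essentially the area threshold of the uncoupled ensemble, and hence
that these ensembles achieve capacity universally.

We give a short proof of this theorem in its complete quantitative form.
The key step is a single telescoping sum along a half-infinite chain. It
needs no potential for the coupled system and no derivatives with respect
to densities.

The resulting bounds are also sharper. For variable degree $\dl$ and
coupling width $w$, the belief propagation threshold is at most $2\dl/w$
below the area threshold, and the channel family need not be smooth.
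\end{abstract}

\section{Introduction}
\subsection{Historical Perspective}
Convolutional low-density parity-check (LDPC) codes go back to Felstr\"om
and Zigangirov \cite{FZ99}. Density evolution (DE) computations showed
that, once terminated, they tolerate much more noise under belief
propagation (BP) than the block codes from which they are built
\cite{LSCZ10}. The explanation is {\em threshold saturation}: coupling
lifts the BP threshold to a value determined by a balance of areas in the
uncoupled system.

\subsection{Prior Results for the Erasure Channel and Scalar Systems}
Threshold saturation was first proved for the binary erasure channel in
\cite{KRU11}. Yedla, Jian, Nguyen, and Pfister \cite{YJNP12} found a
simpler argument, which shifts a fixed point (FP) by one position and
estimates the change of a potential of the coupled system. A related
argument for compressed sensing is due to Donoho, Javanmard, and Montanari
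\cite{DJM13}. Kudekar, Richardson, and Urbanke \cite{KRU15} treat scalar
systems differently. They keep a two-variable potential of the uncoupled
system and relate its values directly to spatial FPs, starting from a
spatial continuum.

\subsection{Prior Results for General Channels}
For binary-input memoryless output-symmetric (BMS) channels the theorem is
due to Kudekar, Richardson, and Urbanke \cite[Theorem 41]{KRU13}. Their
proof constructs a special spatial FP with Schauder's theorem, interpolates
it to a family of approximate FPs, and evaluates GEXIT integrals with error
control in the Wasserstein metric.

The simplest earlier proof that we know of is by Kumar, Young, Macris, and
Pfister \cite{KYMP12,KYMP14}, who carried the method of \cite{YJNP12} over
to densities. It uses a modified coupled system, a coupled potential, the
first two directional derivatives of this potential, and a Taylor estimate
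for the shift. It covers irregular ensembles. Its conclusion is phrased in
terms of a potential threshold and an energy gap, so that the area threshold
and the explicit bounds of \cite{KRU13} call for further arguments. The
shift method, applied to a one-sided chain, is also the one used in Kasai's
recent work on MacKay--Neal codes \cite{Kas26}.

\subsection{Main Results and Consequences}
We prove all assertions of \cite[Theorem 41]{KRU13}, with weaker hypotheses
and smaller error terms. Universal achievement of capacity follows. We
import only basic properties of densities, listed as (F1)--(F5) below, and
the standard fact that DE describes BP on long codes.

The argument rests on two tangent bounds, one for each type of node. Summed
along the chain, they telescope and give saturation. Applied to two
uncoupled FPs, they give the growth of the area functional and the bound on
the maximum a posteriori (MAP) threshold. What remains is one elementary
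estimate which excludes FPs of small and intermediate entropy.

Several ideas are borrowed. One-sided chains appear in \cite{KRU13} and
\cite{Kas26}. The moment expansion of the entropy is from \cite{Mon05}, and
its use for the area functional is from \cite{KRU13,Boc12}. The sign
property in Lemma~\ref{lem:pair} and the identification of the area
functional with a potential are in \cite{KYMP12,KYMP14}. Our telescoping
sum can be viewed as a discrete, density-valued counterpart of the approach
of \cite{KRU15}. Lemmas~\ref{lem:dich} and \ref{lem:growth} take the place
of the negativity and continuity lemmas of \cite{KRU13}, and
Lemma~\ref{lem:area} is a finite-difference form of the MAP bound of
M\'easson, Montanari, Richardson, and Urbanke \cite{MMRU09}. All of these
lemmas are proved here.

\subsection{Outline}
Section~\ref{sec:unc} treats the uncoupled ensemble and
Section~\ref{sec:cou} the coupled one. Section~\ref{sec:main} states and
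proves the theorem. The proofs of four lemmas are in the appendices.

\section{Uncoupled Systems}\label{sec:unc}
Throughout, $3\le\dl\le\dr$ are the variable and check degrees, and
$\alpha=\dl/\dr$.

\subsection{Channels, Densities, and Functionals}
A {\em density} is the symmetric $L$-density of a BMS channel. The perfect
channel is $\Dinf$ and the useless one is $\Delta_0$. We write $\vc$ and
$\cc$ for the variable-node and check-node convolutions, and $\da\prec\db$
if $\db$ is degraded with respect to $\da$ (equality is allowed). If
$\Lambda$ has density $\da$ and $D=|\tanh(\Lambda/2)|$, the entropy, the
Bhattacharyya parameter, and the moments of $\da$ are
\begin{gather*}
\ent(\da)=\mathbb{E}\,h_2\bigl(\tfrac{1-D}2\bigr),\qquad
\bha(\da)=\mathbb{E}\sqrt{1-D^2},\\
m_k(\da)=\mathbb{E}\,D^{2k},\quad k\ge1,
\end{gather*}
where $h_2$ is the binary entropy function in bits. The following facts can
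be found in \cite[Chapter 4]{RU08} and \cite[Section II]{KYMP14}.
\begin{enumerate}[(F1)]
\item Each of $\vc$ and $\cc$ is commutative, associative, and bilinear.
Both operations, as well as convex combinations, preserve $\prec$. Always
$\Dinf\prec\da\prec\Delta_0$.
\item A sequence which is monotone with respect to $\prec$ converges
weakly. The order passes to limits, and $\vc$, $\cc$, and $\ent$ are
continuous.
\item $\ent(\da\vc\db)+\ent(\da\cc\db)=\ent(\da)+\ent(\db)$.
\item $m_k(\da\cc\db)=m_k(\da)m_k(\db)$ and $m_k(\da)\le m_1(\da)$.
Degradation does not increase $m_k$, and $m_1(\da)=1$ only for
$\da=\Dinf$. With $\gamma_k=1/(2k(2k-1)\ln2)$ we have $\sum_k\gamma_k=1$
and
\[
\ent(\da)=\sum_{k\ge1}\gamma_k\,(1-m_k(\da)).
\]
\item $\bha(\da\vc\db)=\bha(\da)\bha(\db)$, $\ent(\da)\le\bha(\da)$, and
$1-m_1(\da)\le\bha(\da)\le\sqrt{1-m_1(\da)}$.
\end{enumerate}
A channel family $\{\dc_\h\}_{\h\in[0,1]}$ is {\em complete and ordered} if
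$\ent(\dc_\h)=\h$ and $\dc_\h\prec\dc_{\h'}$ for $\h\le\h'$.

\subsection{The Entropy Pairing and Two Tangent Bounds}
Set $\ip{\da}{\db}=\ent(\da\vc\db)$ and extend this symmetric pairing
bilinearly to differences of densities. By (F3) and (F4),
\begin{equation}\label{eq:pair}
\ip{\da}{\db}=\sum_k\gamma_k\,(1-m_k(\da))(1-m_k(\db)).
\end{equation}
In particular, $\ip{\da}{\db}\le\ent(\da)$ and $\ip{\Dinf}{\db}=0$.

\begin{lemma}[Monotonicity of the Pairing]\label{lem:pair}
Let $\da\prec\da'$ and $\delta=\ent(\da')-\ent(\da)$. Then
$\ip{\da'-\da}{\db}$ does not decrease when $\db$ is degraded, and
\[
0\le(1-m_1(\db))\,\delta\le\ip{\da'-\da}{\db}\le\delta .
\]
\end{lemma}
\begin{IEEEproof}
By \eqref{eq:pair}, $\ip{\da'-\da}{\db}$ is the sum of the numbers
$1-m_k(\db)$ with the weights $\gamma_k(m_k(\da)-m_k(\da'))$. These weights
are non-negative and add up to $\delta$.
\end{IEEEproof}

To the check nodes and to the variable nodes (with channel $\dc$) we attach
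the functionals
\[
C(\da)=\ent(\da)-\frac{\ent(\da^{\cc\dr})}{\dr},\qquad
V_\dc(\da)=\frac{\ent(\dc\vc\da^{\vc\dl})}{\dl}.
\]
Both vanish at $\Dinf$.

\begin{lemma}[Tangent Bounds]\label{lem:tan}
If $\da\prec\da'$, then
\begin{align}
C(\da')-C(\da)&\ge\ip{\da'-\da}{\da^{\cc\dr-1}},\label{eq:tanC}\\
V_\dc(\da')-V_\dc(\da)&\ge\ip{\da'-\da}{\dc\vc\da^{\vc\dl-1}}.
\label{eq:tanV}
\end{align}
\end{lemma}
\begin{IEEEproof}
By (F4), $C(\da)=\sum_k\gamma_k\phi(m_k(\da))$, where
$\phi(m)=1-m-(1-m^{\dr})/\dr$. Since $\phi$ is convex,
$\phi(m')-\phi(m)\ge(m-m')(1-m^{\dr-1})$. This gives \eqref{eq:tanC}.
Exchanging one factor at a time, we get
\[
V_\dc(\da')-V_\dc(\da)=\frac1{\dl}\sum_{k=0}^{\dl-1}
\ip{\da'-\da}{\dc\vc\da'^{\vc k}\vc\da^{\vc\dl-1-k}}.
\]
By Lemma~\ref{lem:pair}, no term is smaller than the one with $k=0$.
\end{IEEEproof}

\subsection{Fixed Points and the Area Threshold}
We call $(\dc,\dx)$ a FP if
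\[
\dx=\dc\vc\dy^{\vc\dl-1},\qquad\text{where }\dy=\dx^{\cc\dr-1}.
\]
The letter $\dy$ always has this relation to $\dx$, and similarly for
$\dy'$ and $\dy_\h$. Iterating the DE map for $\dc_\h$ from $\Delta_0$
gives a decreasing sequence. Its limit $\dx_\h$ is the {\em forward} FP.
Comparing iterates, we see that
\begin{equation}\label{eq:dom}
(\dc,\dx)\text{ is a FP and }\dc\prec\dc_\h
\quad\Longrightarrow\quad\dx\prec\dx_\h .
\end{equation}

\begin{definition}[Area Threshold, {\cite[Definition 28]{KRU13}}]
Let
\[
A(\dx)=\ent(\dx)+(\dl-1-\alpha)\ent(\dx^{\cc\dr})-(\dl-1)\ent(\dy).
\]
The area threshold of a complete and ordered family is
$\hA=\sup\{\h\in[0,1]:A(\dx_\h)\le0\}$.
\end{definition}

Note that $A(\Dinf)=0$ and $A(\Delta_0)=1-\alpha$. By (F3),
$\ip{\dx}{\dy}=\ent(\dx)+\ent(\dy)-\ent(\dx^{\cc\dr})$, so that
\begin{equation}\label{eq:A1}
A(\dx)=\dl\,C(\dx)-(\dl-1)\ip{\dx}{\dy}.
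\end{equation}
At a FP we have $\ip{\dx}{\dy}=\dl V_\dc(\dy)$, and \eqref{eq:A1} becomes
\begin{equation}\label{eq:A2}
A(\dx)=\dl\bigl[C(\dx)+V_\dc(\dy)-\ip{\dx}{\dy}\bigr].
\end{equation}

\subsection{Noisy Fixed Points}
\begin{definition}[Large Degrees, Noisy Densities]\label{def:large}
The degrees are {\em large} if
\begin{enumerate}[(a)]
\item $\dl\ge32\ln(6/\alpha)$, and
\item $h_2(p_0)\le\alpha/2$, where $p_0=\frac{3\ln\dr}{4(\dr-2)}$.
\end{enumerate}
A density $\dx$ is {\em noisy} if $m_1(\dx)^{\dr-2}\le\dr^{-3}$.
\end{definition}
{\em Discussion:} Condition (a) forces $\dr\ge\dl\ge58$, so $p_0<\frac12$.
For fixed $\alpha$ both conditions hold once $\dr$ is large enough; at rate
one-half, $(80,160)$ is an example. A degraded version of a noisy density
is noisy.

The next two lemmas are proved in Appendices~\ref{app:dich} and
\ref{app:growth}.

\begin{lemma}[Dichotomy]\label{lem:dich}
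Let the degrees be large and $0\le\eta\le\frac18$. Let $(\dc,\dx)$ be a FP
with $A(\dx)\ge-\eta\ip{\dx}{\dy}$. Then either $\dx=\Dinf$, or $\dx$ is
noisy and
\[
\ent(\dc)\ge\alpha\,(1-2\dr^{-3/2}-\eta).
\]
\end{lemma}

\begin{lemma}[Growth]\label{lem:growth}
Let the degrees be large. Let $(\dc,\dx)$ and $(\dc',\dx')$ be FPs with
$\dc\prec\dc'$, $\dx\prec\dx'$, and $\dx$ noisy. Set
$\delta=\ent(\dc')-\ent(\dc)$. Then
\begin{enumerate}[(i)]
\item $\ent(\dx')-\ent(\dx)\le2\delta$,
\item $A(\dx')-A(\dx)\ge
\ip{\dc'-\dc}{\dy'^{\vc\dl}}-\dl\ip{\dx'-\dx}{\dy'-\dy}$,
\item $A(\dx')-A(\dx)\ge\delta/2$.
\end{enumerate}
\end{lemma}
{\em Discussion:} Together the lemmas say that a non-trivial FP whose area
is not clearly negative is noisy, and that from there on the area increases
with slope at least one-half.

\section{Coupled Systems}\label{sec:cou}
\subsection{Spatially Coupled Ensemble}
We use the $(\dl,\dr,L,w)$ ensemble of \cite{KRU11,KRU13}. Each position in
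$[-L,L]$ holds $M$ variable nodes, so the blocklength is $n=(2L+1)M$. Each
position in $[-L,L+w-1]$ holds $\alpha M$ check nodes with $\dr$ sockets.
The edges leaving position $i$ are spread uniformly over the check
positions $i,\dots,i+w-1$. Near the two ends some sockets stay empty.

The design rate $R(\dl,\dr,L,w)$ is one minus the expected number of
connected check nodes per variable node. At least $\alpha n$ check nodes
are needed to carry the edges, and $\alpha M(2L+w)$ are available. Hence
\begin{equation}\label{eq:rate}
1-\alpha-\frac{w-1}{2L+1}\le R(\dl,\dr,L,w)\le1-\alpha .
\end{equation}
The lower bound also holds for the actual rate of every code in the
ensemble.

\subsection{Density Evolution for the Coupled Ensemble}
Given densities $\{\dx_i\}_{i\in\mathbb{Z}}$, define
\begin{equation}\label{eq:avg}
\du_j=\frac1w\sum_{k=0}^{w-1}\dx_{j-k},\quad
\dy_j=\du_j^{\cc\dr-1},\quad
\dv_i=\frac1w\sum_{k=0}^{w-1}\dy_{i+k}.
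\end{equation}
(So for a spatial index, $\dy_j$ is formed from the average $\du_j$.)
DE on a set $I$ of positions keeps $\dx_i=\Dinf$ for $i\notin I$. For
$i\in I$ it starts from $\dx_i=\Delta_0$ and repeatedly replaces $\dx_i$ by
$\dc\vc\dv_i^{\vc\dl-1}$, in parallel. By (F1) the iterates decrease with
time, and they are degraded if $I$ is enlarged or $\dc$ is degraded.

The ensemble corresponds to $I=[-L,L]$. We say that DE {\em succeeds} if
all $\dx_i$ converge to $\Dinf$. The BP threshold $\hBP$ is the supremum of
all $\h$ such that DE succeeds for $\dc_\h$.

The link to finite graphs is the DE theorem \cite{RU01,KRU11}. Fix the
number of iterations and let $M\to\infty$. Then the computation graph of a
random bit at position $i$ is a tree with probability tending to one, and
the average density of its extrinsic BP estimate tends to
$\dv_i^{\vc\dl}$, formed from the corresponding DE iterate.

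\subsection{Conditional Entropy and MAP Threshold}
Let $X$ be a uniformly chosen codeword and $Y$ the output of $\dc_\h$. Set
$S_M(\h)=\mathbb{E}[\ent(X\mid Y)]/n$, with the expectation taken over the
ensemble. The MAP threshold is
\[
\hMAP=\inf\{\h\in[0,1]:\liminf_{M\to\infty}S_M(\h)>0\},
\]
where $\inf\emptyset=1$. The following lemma is proved in
Appendix~\ref{app:area}.

\begin{lemma}[Bounds on the Conditional Entropy]\label{lem:area}
\mbox{}
\begin{enumerate}[(i)]
\item If DE succeeds for $\dc_\h$, then $S_M(\h)\to0$.
\item If the degrees are large and $\dx_\h$ is noisy, then
\[
\liminf_{M\to\infty}S_M(\h)\ge A(\dx_\h)-\frac{w-1}{2L+1}.
\]
\end{enumerate}
\end{lemma}

\section{Main Results}\label{sec:main}
\subsection{Admissible Parameters}
The theorem of \cite{KRU13} assumes that $(\dl,\dr,w)$ is {\em admissible}
\cite[Definition 40]{KRU13}. This is a list of six conditions, of which the
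first, third, and fourth read
\begin{gather}
\dr\ge\sqrt3\,b\ln b,\qquad b=\frac{6}{\alpha\ln(4/3)},\label{eq:ad1}\\
\tilde\h\le\alpha\bigl(1-\dr e^{-4(\dr-1)(\frac{2\alpha}{11e})^{4/3}}\bigr)
-\frac1{\dr},\label{eq:ad2}\\
w>2\dl^3\dr^2 .\label{eq:ad3}
\end{gather}
Here $\tilde\h$ is the entropy of a certain channel; all we use is
$\tilde\h\ge0$. Appendix~\ref{app:adm} verifies the following.

\begin{lemma}[Admissible Parameters]\label{lem:adm}
If $(\dl,\dr,w)$ is admissible, then the degrees are large and $w\ge8\dl$.
\end{lemma}

\subsection{Main Result}
\begin{theorem}[Thresholds of the $(\dl,\dr,L,w)$ Ensemble]\label{thm:main}
Let the degrees be large, $w\ge8\dl$, and $L\ge1$. For every complete and
ordered family of BMS channels,
\begin{equation}\label{eq:main}
\hA-\frac{2\dl}{w}\le\hBP\le\hMAP\le\hA+\frac{w-1}{L}.
\end{equation}
Moreover, $R(\dl,\dr,L,w)\to1-\dl/\dr$ as $L\to\infty$, for every $w$.
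\end{theorem}
{\em Discussion:} In \cite[Theorem 41]{KRU13} the parameters are admissible,
the family is also smooth, and the two error terms are
\[
8(\dr-1)^3\Bigl(\sqrt2+\frac{2\dl(\dr-1)}{\ln2}\Bigr)
\sqrt{\frac{2(\dl-1)(\dr-1)}{w}}
\]
and $(w-1)(\dr-1)^3/L$. Neither is smaller than its counterpart in
\eqref{eq:main}. By Lemma~\ref{lem:adm}, that theorem is therefore
contained in Theorem~\ref{thm:main}.

\subsection{Extensions}
\begin{corollary}[Universality]\label{cor:univ}
Let the degrees be large and $w\ge8\dl$. For every $L$, DE succeeds on
every BMS channel $\dc$ with
\begin{equation}\label{eq:univ}
\ent(\dc)<\alpha\,\bigl(1-2\dr^{-3/2}-\dl/w\bigr).
\end{equation}
Consequently, given $R\in(0,1)$ and $\epsilon>0$, there is one ensemble of
design rate at least $R-\epsilon$ for which DE succeeds on all BMS channels
of capacity at least $R$.
\end{corollary}
\begin{IEEEproof}
For the first claim combine Theorem~\ref{thm:sat} below with
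Lemma~\ref{lem:dich}, taking $\eta=\dl/w$. For the second, fix a rational
$\alpha<1$ in $(1-R,1-R+\epsilon)$. Choose the degrees, and then $w$, so
large that the first claim applies and the right side of \eqref{eq:univ}
exceeds $1-R$. Finally choose $L$ according to \eqref{eq:rate}.
\end{IEEEproof}

\subsection{Proof of Main Result -- Theorem~\ref{thm:main}}
Coupling enters the lower bound only through the following statement, which
holds for all degrees and all $w$.

\begin{theorem}[Saturation]\label{thm:sat}
If DE for the $(\dl,\dr,L,w)$ ensemble does not succeed on the channel
$\dc$, then the uncoupled ensemble has a FP $(\dc,\dx)$ with $\dx\ne\Dinf$
and
\[
A(\dx)\ge-\frac{\dl}{w}\,\ip{\dx}{\dy}.
\]
\end{theorem}
\begin{IEEEproof}
Run DE on the half-line $I=[-L,\infty)$. The initial constellation is
increasing in $i$, and each iteration preserves this property. By (F2) the
iterates converge to a constellation $\{\dx_i\}$ with
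$\dx_i\prec\dx_{i+1}$. Define $\du_j,\dy_j,\dv_j$ from it by
\eqref{eq:avg}; they are increasing too. We have
$\dx_j=\dc\vc\dv_j^{\vc\dl-1}$ for $j\ge-L$ and $\dx_j=\Dinf$ for $j<-L$.
In either case,
\begin{equation}\label{eq:sub}
\dx_j\prec\dc\vc\dv_j^{\vc\dl-1}.
\end{equation}
Let $\dx=\lim_{j\to\infty}\dx_j$. Then $\du_j\to\dx$ and
$\dy_j,\dv_j\to\dy$, so $(\dc,\dx)$ is a FP. The half-line is degraded with
respect to the finite chain, on which DE does not succeed. Hence
$\dx\ne\Dinf$.

Now observe that
\[
w(\du_j-\du_{j-1})=\dx_j-\dx_{j-w},\quad
w(\dv_{j+1}-\dv_j)=\dy_{j+w}-\dy_j .
\]
The tangent bound \eqref{eq:tanC} gives
\begin{align*}
w[C(\du_j)-C(\du_{j-1})]&\ge\ip{\dx_j-\dx_{j-w}}{\dy_{j-1}}\\
&\ge\ip{\dx_j-\dx_{j-w}}{\dy_j}-\ip{\dx}{\dy_j-\dy_{j-1}},
\end{align*}
because, by Lemma~\ref{lem:pair}, the pairing with $\dy_j-\dy_{j-1}$ is
non-negative on $\dx_{j-w}$ and is no larger on $\dx_j$ than on $\dx$. The
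tangent bound \eqref{eq:tanV}, with \eqref{eq:sub} and
Lemma~\ref{lem:pair}, gives
\[
w[V_\dc(\dv_{j+1})-V_\dc(\dv_j)]\ge\ip{\dx_j}{\dy_{j+w}-\dy_j}.
\]
Add the two inequalities. The terms $\ip{\dx_j}{\dy_j}$ cancel, and the
right side becomes
\[
\ip{\dx_j}{\dy_{j+w}}-\ip{\dx_{j-w}}{\dy_j}-\ip{\dx}{\dy_j-\dy_{j-1}}.
\]
Sum over $j\le N$. Far to the left all densities equal $\Dinf$, so the sum
is finite, and everything telescopes:
\[
w[C(\du_N)+V_\dc(\dv_{N+1})]\ge
\sum_{j=N-w+1}^{N}\!\!\ip{\dx_j}{\dy_{j+w}}-\ip{\dx}{\dy_N}.
\]
Letting $N\to\infty$ yields $w[C(\dx)+V_\dc(\dy)]\ge(w-1)\ip{\dx}{\dy}$. By
\eqref{eq:A2} this is the claim.
\end{IEEEproof}

{\em Proof of Theorem~\ref{thm:main}:}
The statement on the rate is \eqref{eq:rate}. If $\h<\hBP$, then DE
succeeds for $\dc_\h$, so $\hBP\le\hMAP$ by Lemma~\ref{lem:area}(i).

{\em Lower bound on $\hBP$:} Suppose that DE does not succeed for $\dc_\h$,
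and take the FP $\dx$ of Theorem~\ref{thm:sat}. Then $A(\dx)\ge-\dl/w$, and
$\dx$ is noisy by Lemma~\ref{lem:dich} with $\eta=\dl/w$. For $\h'\ge\h$ we
have $\dx\prec\dx_{\h'}$ by \eqref{eq:dom}, so Lemma~\ref{lem:growth}(iii)
gives
\[
A(\dx_{\h'})\ge\frac{\h'-\h}2-\frac{\dl}w .
\]
This is positive for all $\h'>\h+2\dl/w$. Hence $\hA\le\h+2\dl/w$. In other
words, DE succeeds whenever $\h<\hA-2\dl/w$.

{\em Upper bound on $\hMAP$:} Let $\hA<\h'<\h\le1$. By the definition of
$\hA$ we have $A(\dx_{\h'})>0$. Thus $\dx_{\h'}\ne\Dinf$, and $\dx_{\h'}$
is noisy by Lemma~\ref{lem:dich} with $\eta=0$. By \eqref{eq:dom},
$\dx_\h$ is noisy as well, and Lemma~\ref{lem:growth}(iii) gives
$A(\dx_\h)\ge(\h-\h')/2$. Let $\h'$ decrease to $\hA$ and apply
Lemma~\ref{lem:area}(ii):
\[
\liminf_{M\to\infty}S_M(\h)\ge\frac{\h-\hA}2-\frac{w-1}{2L+1}.
\]
The right side is positive for every $\h\in(\hA+\frac{w-1}L,1]$. If this
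interval is empty, the bound follows from $\hMAP\le1$.
\hfill\IEEEQED

\subsection{Conclusion and Outlook}
Saturation to the area threshold follows from two tangent bounds and a
summation by parts. Two questions are not settled by this argument.
\begin{itemize}
\item[]{\em Small Degrees:} Theorem~\ref{thm:sat} has no degree
restriction, but Theorem~\ref{thm:main}, like its predecessor, has one.
Removing it requires substitutes for Lemmas~\ref{lem:dich} and
\ref{lem:growth}, which concern only the uncoupled ensemble.
\item[]{\em Dependence on the Width:} We obtain a gap of order $1/w$. The
numerical evidence reported in \cite{KRU13} points to exponential decay.
\end{itemize}

\appendices
\section{Dichotomy -- Lemma~\ref{lem:dich}}\label{app:dich}
Assume $\dx\ne\Dinf$. Write $m_k=m_k(\dx)$ and $t=m_1^{(\dr-1)/2}<1$, so
that $m_1(\dy)=t^2$. Expanding \eqref{eq:A1} with \eqref{eq:pair} and (F4),
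we find
\begin{gather*}
\ip{\dx}{\dy}-A(\dx)=\alpha\sum_k\gamma_kP(m_k),\\
P(m)=1-m^{\dr}-\dr(1-m)m^{\dr-1}.
\end{gather*}
Here $P(m)$ is the probability of at least two successes in $\dr$
independent trials, each failing with probability $m$. Split the trials
into two groups of size at least $(\dr-1)/2$ and ask for a success in each.
This shows that $P(m_k)\ge(1-m_k^{(\dr-1)/2})^2\ge(1-t)^2$. The hypothesis
on $A(\dx)$ therefore implies
\begin{equation}\label{eq:key}
\alpha(1-t)^2\le(1+\eta)\ip{\dx}{\dy}.
\end{equation}
We bound the right side in two ways.

First, by the FP equation and (F5),
\[
\ip{\dx}{\dy}=\ent(\dc\vc\dy^{\vc\dl})\le\bha(\dy)^{\dl}
\le(1-t^2)^{\dl/2}.
\]
If $t\ge\frac14$, then \eqref{eq:key} gives
\[
\alpha\le\tfrac98(1+t)^2(1-t^2)^{\frac{\dl}2-2}
\le\tfrac92e^{-\frac{\dl-4}{32}}<6e^{-\frac{\dl}{32}},
\]
contrary to condition (a). So $t<\frac14$.

Second, $\ip{\dx}{\dy}\le\ent(\dx)$. With \eqref{eq:key} and condition (b),
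\[
\ent(\dx)\ge\tfrac89\cdot\tfrac9{16}\,\alpha=\tfrac\alpha2\ge h_2(p_0).
\]
On the other hand, $m_k\ge m_1^k$ by Jensen's inequality, so
\[
\ent(\dx)\le\sum_k\gamma_k(1-m_1^k)
=h_2\bigl(\tfrac{1-\sqrt{m_1}}2\bigr),
\]
where the equality is (F4) for a binary symmetric channel. It follows that
$m_1\le(1-2p_0)^2\le e^{-4p_0}$. This says $m_1^{\dr-2}\le\dr^{-3}$, so
$\dx$ is noisy.

In particular $t\le\dr^{-3/2}$. Using \eqref{eq:key} once more,
\[
\ent(\dc)\ge\ent(\dx)\ge\frac{\alpha(1-t)^2}{1+\eta}
\ge\alpha(1-2\dr^{-3/2}-\eta).
\]
\hfill\IEEEQED

\section{Growth -- Lemma~\ref{lem:growth}}\label{app:growth}
(i) For every $k$ we have $m_k(\dx')\le m_k(\dx)\le m_1(\dx)$. On
$[0,m_1(\dx)]$ the slope of $m\mapsto m^{\dr-1}$ is at most $\dr^{-2}$,
since $\dx$ is noisy. By (F4),
\begin{equation}\label{eq:contr}
\ent(\dy')-\ent(\dy)\le\dr^{-2}\,(\ent(\dx')-\ent(\dx)).
\end{equation}
Pass from $\dx=\dc\vc\dy^{\vc\dl-1}$ to $\dx'=\dc'\vc\dy'^{\vc\dl-1}$ one
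factor at a time. The upper bound in Lemma~\ref{lem:pair} gives
\[
\ent(\dx')-\ent(\dx)\le\delta+(\dl-1)(\ent(\dy')-\ent(\dy)).
\]
Insert \eqref{eq:contr} and use $(\dl-1)\dr^{-2}\le\frac12$.

(ii) By Lemma~\ref{lem:tan} and the definition of $V_\dc$,
\begin{align*}
C(\dx')-C(\dx)&\ge\ip{\dx'-\dx}{\dy},\\
V_\dc(\dy')-V_\dc(\dy)&\ge\ip{\dx}{\dy'-\dy},\\
V_{\dc'}(\dy')-V_\dc(\dy')&=\ip{\dc'-\dc}{\dy'^{\vc\dl}}/\dl .
\end{align*}
Add these three lines and subtract
\begin{multline*}
\ip{\dx'}{\dy'}-\ip{\dx}{\dy}\\
=\ip{\dx'-\dx}{\dy}+\ip{\dx}{\dy'-\dy}+\ip{\dx'-\dx}{\dy'-\dy}.
\end{multline*}
By \eqref{eq:A2}, the result is (ii) divided by $\dl$.

(iii) Since $m_1(\dy')\le\dr^{-3}$, (F5) gives
\[
1-m_1(\dy'^{\vc\dl})\ge\bha(\dy')^{2\dl}\ge(1-\dr^{-3})^{2\dl}
\ge1-2\dr^{-2}.
\]
By Lemma~\ref{lem:pair}, the first term in (ii) is at least
$(1-2\dr^{-2})\delta$. By the same lemma, \eqref{eq:contr}, and (i),
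\[
\dl\ip{\dx'-\dx}{\dy'-\dy}\le\dl(\ent(\dy')-\ent(\dy))\le2\delta/\dr .
\]
Finally, $1-2\dr^{-2}-2\dr^{-1}\ge\frac12$ for $\dr\ge5$.
\hfill\IEEEQED

\section{Bounds on the Conditional Entropy -- Lemma~\ref{lem:area}}
\label{app:area}
Fix a code and a bit $s$, and allow the bits to see different BMS channels.
Let $\de_s$ be the density of the channel from $X_s$ to $Y_{\sim s}$, the
outputs at all other bits. This channel is symmetric because the code is
linear. If $X_s$ is constant on the code, set $\de_s=\Dinf$. When bit $s$
sees the channel $\dc$,
\begin{equation}\label{eq:chain}
\ent(X\mid Y)=\ip{\dc}{\de_s}+\ent(X_{\sim s}\mid X_s,Y_{\sim s}).
\end{equation}
Neither $\de_s$ nor the last term depends on $\dc$.

Fix a number of iterations and a channel $\dc'$. Let $\dz_s$ be the density
of the extrinsic BP estimate of bit $s$ when all bits see $\dc'$. If the
computation graph is not a tree, set $\dz_s=\Delta_0$ instead. On a tree
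the estimate is a function of $Y_{\sim s}$. Therefore
\begin{equation}\label{eq:ext}
\de_s\prec\dz_s\quad\text{if every bit sees some channel }\prec\dc' .
\end{equation}
By the DE theorem, the average of $\dz_s$ over the ensemble and over the
bits at position $i$ tends to $\dv_i^{\vc\dl}$ as $M\to\infty$.

(i) Take $\dc'=\dc_\h$. Then
$\ent(X\mid Y)\le\sum_s\ent(X_s\mid Y_{\sim s})\le\sum_s\ent(\dz_s)$.
Average, let $M\to\infty$, and then let the number of iterations grow.
Since DE succeeds, each $\dv_i$ tends to $\Dinf$.

(ii) Let $\h\le\h'$ and take $\dc'=\dc_{\h'}$. Switch the bits from
$\dc_\h$ to $\dc_{\h'}$ one after the other. By \eqref{eq:chain},
\eqref{eq:ext}, and Lemma~\ref{lem:pair}, switching bit $s$ raises
$\ent(X\mid Y)$ by at most $\ip{\dc_{\h'}-\dc_\h}{\dz_s}$. Take the same
limits as in (i). Uncoupled DE is DE on $I=\mathbb{Z}$, so the limit of
each $\dv_i$ is $\prec\dy_{\h'}$. We obtain
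\begin{equation}\label{eq:step}
\limsup_{M\to\infty}\,[S_M(\h')-S_M(\h)]
\le\ip{\dc_{\h'}-\dc_\h}{\dy_{\h'}^{\vc\dl}}.
\end{equation}

Divide $[\h,1]$ into equal steps $\h=\h_0\le\dots\le\h_J=1$ of size
$\delta$. By \eqref{eq:dom} the FPs $\dx_{\h_j}$ are ordered, hence all
noisy, and $\dx_{\h_J}=\Delta_0$. Apply \eqref{eq:step} and
Lemma~\ref{lem:growth}(ii) to each step and sum:
\[
\limsup_{M\to\infty}\,[S_M(1)-S_M(\h)]\le1-\alpha-A(\dx_\h)+\dl E_J,
\]
where $E_J=\sum_j\ip{\dx_{\h_{j+1}}-\dx_{\h_j}}{\dy_{\h_{j+1}}-\dy_{\h_j}}$.

Expand $E_J$ by \eqref{eq:pair}. Each factor
$\gamma_k(m_k(\dx_{\h_j})-m_k(\dx_{\h_{j+1}}))$ is at most $\gamma_k$. It
is also at most $2\delta$, by (F4) and Lemma~\ref{lem:growth}(i). The
remaining factors $m_k(\dy_{\h_j})-m_k(\dy_{\h_{j+1}})$ are non-negative,
and their sum over $j$ is at most one. Thus
$E_J\le\sum_k\min\{\gamma_k,2\delta\}$, which tends to zero as
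$J\to\infty$ by dominated convergence.

Finally, $S_M(1)$ is the expected rate of the code, so
$S_M(1)\ge1-\alpha-\frac{w-1}{2L+1}$.
\hfill\IEEEQED

\section{Admissible Parameters -- Lemma~\ref{lem:adm}}\label{app:adm}
Clearly \eqref{eq:ad3} implies $w\ge8\dl$. Multiplying \eqref{eq:ad1} by
$\alpha$ gives $\dl\ge\frac{6\sqrt3}{\ln(4/3)}\ln b\ge36\ln(20/\alpha)$,
which implies (a).

The right side of \eqref{eq:ad2} is non-negative, so
$\ln\dr<4(\dr-1)(\frac{2\alpha}{11e})^{4/3}$. Since $\dr\ge58$ and
$e^{4/3}>3.7$,
\[
p_0<\frac{3(\dr-1)}{e^{4/3}(\dr-2)}\Bigl(\frac{2\alpha}{11}\Bigr)^{4/3}
\le\Bigl(\frac{2\alpha}{11}\Bigr)^{4/3}.
\]
Apply $\ln u\le u/e$ to $u=(e/p)^{1/4}$. This gives
\[
h_2(p)\le p\log_2\frac ep\le\frac{4e^{-3/4}}{\ln2}\,p^{3/4}
\le\frac{11}4\,p^{3/4}.
\]
Hence $h_2(p_0)\le\alpha/2$, which is (b).
\hfill\IEEEQED

\end{document}
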